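\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\SB}[1]{\llbracket #1\rrbracket}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\nat}{\mathit{nat}}
\newcommand{\bool}{\mathit{bool}}
\newcommand{\prop}{\mathit{prop}}
\newcommand{\false}{\mathit{false}}
\newcommand{\true}{\mathit{true}}
\newcommand{\inl}{\mathit{inl}}
\newcommand{\inr}{\mathit{inr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\iffl}{\leftrightarrow}
\newcommand{\pr}[1]{\mathcal{#1}}

\title{A Short Proof of Program Extraction\\ from Constructive HOL via IZF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Constable and Moczyd\l owski extract programs from constructive
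higher-order logic by interpreting it in the set theory IZF with Replacement.
Their argument imports the disjunction, numerical existence and term existence
properties of IZF. We give a short proof of the whole result, these properties
included. We start from the fact that provable membership between closed terms
is well-founded. It follows that the names of a Friedman--Myhill slash model
form a set, so that a single comprehension validates all the set existence
axioms at once. The same fact takes care of $\in$-induction and of numerical
existence.
\end{abstract}

\section{Introduction}

Church's higher-order logic \cite{Chu40} has a familiar interpretation in which
types are sets. Constable and Moczyd\l owski \cite{CM08} showed that this
interpretation is also a source of programs. Without excluded middle and
choice, the logic is sound in the intuitionistic set theory IZF. The resulting
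IZF proofs can then be turned into numbers, booleans and functions of higher
type. The extracted functions accept arbitrary IZF terms and proofs as
arguments, so the theorem does not follow from the metatheory of higher-order
logic alone.

The difficult part is quoted in \cite{CM08} from elsewhere. It consists of the
disjunction, numerical existence and term existence properties (DP, NEP and
TEP) of IZF with Replacement. These go back to Friedman and Myhill
\cite{Fri73,Myh73}, and were extended to dependent choice by Friedman and
\v{S}\v{c}edrov \cite{FS83}. Realizability methods \cite{Bee85,Rat08} give DP
and NEP, but not TEP. Moczyd\l owski \cite{Moc08} obtains all three. He defines
a lambda calculus for an intensional set theory, proves preservation and
progress, derives normalization from a realizability model, and recovers
extensionality through an inner model. In \cite{Moc07} a recursive
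axiomatization of equality replaces the last step. The realizability models are
proper classes, so for each set existence axiom one must show that some
collection of their elements is a set.

We begin instead with the relation ``IZF proves $s\in t$'' on closed terms. It
is well-founded, because the theorems of IZF are true. Recursion on it produces
a model whose domain is a set. Every collection of elements of this model is a
set too, and so Empty Set, Pairing, Union, Power Set, Infinity, Separation and
Replacement need no individual attention.

The ingredients have a history. The satisfaction relation is Kleene's slash
\cite{Kle62} in Aczel's form \cite{Acz68}. Pairing a term with a possible
extension is the method of Friedman and Myhill, which is the closest earlier
work. Identifying provably equal terms is borrowed from Freyd's gluing proof
for higher-order logic \cite{SS82,LS83}. The uniform format of the axioms
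follows \cite{Moc08}, and the semantics and the types of extracts are those of
\cite{CM08}. We have not had access to the texts of \cite{Fri73,Myh73,FS83}. A
well-foundedness argument like ours may occur there, and we claim no priority
for the observation itself. Our contribution is a short and complete proof of
the extraction theorem, with the following features:
\begin{itemize}
\item It assumes none of DP, NEP and TEP.
\item It uses no proof terms, normalization, realizers or inner model. Equality
in the model is identity.
\item It treats all seven set existence principles in one case.
\item It shows that extracts are correct as well as well typed.
\end{itemize}

Section \ref{hol} recalls the logic, and section \ref{semantics} interprets it
in set theory. Section \ref{izf}, the heart of the paper, proves DP, NEP and
TEP. Section \ref{extraction} derives the main result, Theorem \ref{main}.

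\section{Higher-order logic}\label{hol}

We use the system of \cite{CM08}. Its types are
\[
\tau ::= \nat \mid \bool \mid \prop \mid \tau\times\tau \mid \tau\to\tau .
\]
Terms are built from typed variables and constants by application, abstraction
and pairing. A \emph{formula} is a term of type $\prop$. The constants, for all
types $\alpha$, are
\begin{gather*}
\bot,\top:\prop \qquad {\land},{\lor},{\to}:\prop\times\prop\to\prop \qquad
{=_\alpha}:\alpha\times\alpha\to\prop\\
\forall_\alpha,\exists_\alpha:(\alpha\to\prop)\to\prop \qquad
\varepsilon_\alpha:(\alpha\to\prop)\to\alpha\\
0:\nat \qquad S:\nat\to\nat \qquad \false,\true:\bool .
\end{gather*}
Throughout, $\oplus$ ranges over $\land,\lor,\to$ and $\mathsf Q$ over
$\forall,\exists$. We write $\mathsf Qx{:}\alpha.\,\phi$ for
$\mathsf Q_\alpha(\lambda x_\alpha.\,\phi)$.

Sequents $\Gamma\vdash\phi$ are derived by the natural deduction rules for
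hypotheses, $\top$, $\land$, $\lor$ and $\to$, by reflexivity of equality and
substitution of equals, and by
\[
\frac{\Gamma\vdash t=s}{\Gamma\vdash \lambda x.\,t=\lambda x.\,s}\qquad
\frac{\Gamma\vdash f\,t}{\Gamma\vdash\exists_\alpha f}\qquad
\frac{\Gamma\vdash\exists_\alpha f\quad \Gamma,f\,x\vdash\phi}{\Gamma\vdash\phi}.
\]
Here $x$ is not free in $\Gamma$, nor, in the last rule, in $f$ or $\phi$. The
axioms are:
\begin{itemize}
\item (FALSE) $\bot=\forall b{:}\prop.\,b$.
\item (FORALL) $\forall_\alpha=\lambda P.\,(P=\lambda x_\alpha.\,\top)$.
\item (BETA) $(\lambda x.\,t)\,s=t[x:=s]$.
\item (ETA) $(\lambda x.\,f\,x)=f$, for $x$ not free in $f$.
\item The boolean axioms: $\false=\true\to\bot$ and
$\forall x{:}\bool.\ x=\false\lor x=\true$.
\item The Peano axioms: $0$ is not a successor, $S$ is injective, and induction
holds for all $P:\nat\to\prop$.
\item (EM) $\forall x{:}\prop.\ x=\bot\lor x=\top$.
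\item (CHOICE) $\forall P{:}\alpha\to\prop.\ \forall x{:}\alpha.\
P\,x\to P(\varepsilon_\alpha P)$.
\end{itemize}
This is HOL. Omitting the last two axioms gives CHOL.

\section{Semantics}\label{semantics}

\subsection{Set theory}

We reason in IZF, whose axioms and terms are listed in section \ref{izf}. For
now we need only its terms for the usual operations: ordered pairs and their
projections $\pi_1,\pi_2$, products, function spaces, the graph
$\lambda x\in A.\,u=\{(x,u)\mid x\in A\}$, and application
$f(a)=\bigcup\{y\in\bigcup\bigcup f\mid (a,y)\in f\}$.

Let $\Omega$ be the power set of $1=\{0\}$, and let
$[\psi]=\{z\in 1\mid\psi\}$ with $z$ fresh. By Separation and Extensionality,
for all $p,q\in\Omega$,
\begin{equation}\label{omega}
0\in[\psi]\iffl\psi, \qquad\qquad p=q\iffl(0\in p\iffl 0\in q).
\end{equation}

\subsection{The definition of the semantics}

Put $\SB\nat=\N$, $\SB\bool=2$ and $\SB\prop=\Omega$, and interpret $\times$
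and $\to$ by products and function spaces. Each $\SB\tau$ has an element given
by a closed term $d_\tau$: use $0$ at base types, and pairs and constant
functions at the others.

We translate each HOL term $t$ into an IZF term $\SB t$ with the same free
variables:
\[
\SB x=x,\quad \SB{t\,s}=\SB t(\SB s),\quad \SB{(t,s)}=(\SB t,\SB s),\quad
\SB{\lambda x_\tau.\,t}=\lambda x\in\SB\tau.\,\SB t .
\]
The constants $0,\false,\bot$ denote $0$, the constants $\true,\top$ denote
$1$, and $S$ denotes the successor function on $\N$. Further,
\begin{align*}
\SB\oplus&=\lambda(p,q)\in\Omega\times\Omega.\ [(0\in p)\oplus(0\in q)],\\
\SB{=_\alpha}&=\lambda(a,b)\in\SB\alpha\times\SB\alpha.\ [a=b],\\
\SB{\mathsf Q_\alpha}&=\lambda f\in\SB\alpha\to\Omega.\
[\mathsf Qa\in\SB\alpha.\ 0\in f(a)].
\end{align*}
By (\ref{omega}), these agree with the unions and intersections used in
\cite{CM08}. No axiom of CHOL constrains $\varepsilon_\alpha$, so for CHOL we
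let it denote $d_{(\alpha\to\prop)\to\alpha}$. For HOL we work in ZFC, and let
it denote any $e\in\SB{(\alpha\to\prop)\to\alpha}$ such that $P(e(P))=1$
whenever $P$ takes the value $1$.

\subsection{The properties of the semantics}

Each clause inserts the translations of subterms into a fixed expression. Hence
$\SB{t[x:=s]}$ and $\SB t[x:=\SB s]$ are the same term. For a HOL formula
$\phi$, write $\phi^\circ$ for the IZF formula $0\in\SB\phi$. In the rest of
this section a free variable $x_\tau$ is assumed to lie in $\SB\tau$.

\begin{lemma}[IZF]\label{truth}
If $t$ has type $\tau$, then $\SB t\in\SB\tau$. Moreover $\top^\circ$ and
$\lnot\bot^\circ$ hold, and
\begin{gather*}
(\phi\oplus\psi)^\circ\iffl(\phi^\circ\oplus\psi^\circ),\qquad
(s=t)^\circ\iffl\SB s=\SB t,\\
(\mathsf Q_\alpha f)^\circ\iffl\mathsf Qa\in\SB\alpha.\ 0\in\SB f(a),\qquad
(\mathsf Qx{:}\alpha.\,\phi)^\circ\iffl\mathsf Qx\in\SB\alpha.\ \phi^\circ .
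\end{gather*}
\end{lemma}
\begin{proof}
The first claim holds for constants, since $[\psi]\in\Omega$, and is preserved
by application, pairing and abstraction. The others follow from the
definitions, (\ref{omega}), and the equation
$(\lambda x\in A.\,u)(a)=u[x:=a]$ for $a\in A$.
\end{proof}

\subsection{Soundness}

\begin{thm}[Soundness]\label{sound}
From a CHOL proof of $\Gamma\vdash\phi$ one can compute an IZF proof of
$\bigwedge\Gamma^\circ\to\phi^\circ$. The same holds for HOL and ZFC. In
particular, HOL is consistent.
\end{thm}
\begin{proof}
By induction on the proof. A variable $x_\tau$ that disappears in an inference
without being bound is instantiated with $d_\tau$. The rule for $\lambda$ says
that graphs with the same domain and values are equal. Lemma \ref{truth} turns
each other rule into the corresponding rule of intuitionistic first-order
logic. For the axioms we use Lemma \ref{truth} and (\ref{omega}).
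\begin{itemize}
\item (FALSE) becomes $\lnot\forall p\in\Omega.\ 0\in p$. Take $p=0$.
\item (FORALL) says that each $f\in\SB\alpha\to\Omega$ satisfies
$\forall a\in\SB\alpha.\ 0\in f(a)$ iff it is constantly $1$. This holds since
$0\in p\iffl p=1$ for $p\in\Omega$.
\item (BETA) is the equation used in Lemma \ref{truth}. (ETA) says that a
function equals its graph.
\item The boolean and Peano axioms become the same facts about $2$ and $\N$.
For induction, use the set $\{n\in\N\mid 0\in P(n)\}$.
\item In ZFC, (EM) holds because $\Omega=2$, and (CHOICE) holds by the choice
of $e$.\qedhere
\end{itemize}
\end{proof}

\section{IZF}\label{izf}

By IZF we mean the theory with Replacement, which is the version required for
the extraction procedure of \cite{CM08}. Its logic is intuitionistic natural
deduction with equality. A term is a variable or an expression
$\{z\mid\phi\}$, where $\phi$ has one of the following forms:
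\[
\begin{array}{ll}
\text{Empty Set} & \bot\\
\text{Pairing} & z=s\lor z=t\\
\text{Union} & \exists y\in t.\ z\in y\\
\text{Power Set} & \forall y\in z.\ y\in t\\
\text{Infinity} & \forall w.\ (0\in w\land\forall y\in w.\ S(y)\in w)\to z\in w\\
\text{Separation} & z\in t\land\psi(z)\\
\text{Replacement} & (\forall x\in t\ \exists!y.\ \psi(x,y))\land
                     \exists x\in t.\ \psi(x,z).
\end{array}
\]
Here $s,t$ are terms in which the displayed bound variables are not free, and
$\psi$ is any formula, possibly with terms and parameters. The Empty Set term
is $0$, the Infinity term is $\N$, and $S(y)=\bigcup\{y,\{y,y\}\}$. The numeral
$\ov n$ is $S^n(0)$. We state the axioms as rules, usable under any hypotheses:
\begin{itemize}
\item \textbf{Comprehension.} For each term $\{z\mid\phi(z)\}$, infer
$s\in\{z\mid\phi(z)\}$ from $\phi(s)$, and conversely.
\item \textbf{Extensionality.} From $\forall z.\ z\in s\iffl z\in t$ infer
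$s=t$.
\item \textbf{$\in$-Induction.} From
$\forall x.\ (\forall y\in x.\ \phi(y))\to\phi(x)$ infer $\forall x.\ \phi(x)$.
\end{itemize}
This is the usual definitional extension of the term-free theory; compare
\cite[\S3.1]{Moc07}. The Infinity term is the least inductive set. The
Replacement term is obtained by applying ordinary Replacement to the set
$\{x'\in t\mid\forall x\in t\ \exists!y.\ \psi(x,y)\}$. From now on $\vdash$
means provability in IZF.

\begin{thm}[Friedman, Myhill]\label{props}
The following hold for sentences of IZF.
\begin{itemize}
\item[\rm(DP)] If $\vdash\phi\lor\psi$, then $\vdash\phi$ or $\vdash\psi$.
\item[\rm(TEP)] If $\vdash\exists x.\ \phi(x)$, then $\vdash\phi(t)$ for some
closed term $t$.
\item[\rm(NEP)] If $\vdash\exists x\in\N.\ \phi(x)$, then $\vdash\phi(\ov n)$
for some $n$.
\end{itemize}
In each case the disjunct or witness, and its proof, can be computed.
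\end{thm}

\subsection{Names}

A \emph{label} is a closed term, taken up to provable equality. For labels
$s,t$, write $s\prec t$ if $\vdash s\in t$.

\begin{lemma}\label{wf}
The relation $\prec$ is well-founded.
\end{lemma}
\begin{proof}
IZF is part of ordinary set theory, so its closed terms denote sets and its
theorems are true. If $s\prec t$, the set denoted by $s$ therefore has smaller
rank than the set denoted by $t$.
\end{proof}

Remark \ref{meta} explains how to formalize this appeal to truth. By recursion
on $\prec$, define sets
\[
W_t=\Big\{(t,X)\ \Big|\ X\subseteq\bigcup_{s\prec t}W_s\Big\},
\qquad W=\bigcup_t W_t .
\]
There are only countably many labels, so \emph{$W$ is a set}. Its elements are
called \emph{names}. For a name $a=(t,X)$ put $a^-=t$ and $a^+=X$. By
construction,
\begin{equation}\label{names}
(t,X)\in W\quad\text{iff}\quad X\subseteq W\ \text{ and }\
\vdash b^-\in t\ \text{ for all } b\in X .
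\end{equation}

\subsection{The slash}

We now allow names to stand in place of free variables in terms and formulas.
The \emph{erasure} $e^-$ of such an expression replaces each name $a$ by $a^-$.
By the equality rules, neither the provability of a sentence $\phi^-$ nor the
label of a closed term $t^-$ depends on the representatives chosen.

\begin{definition}
We define a name $\val(t)$ for closed terms $t$, and a property $\Vdash\phi$ of
sentences. The recursion is on size, with a name counting as one symbol. For
terms,
\[
\val(a)=a,\qquad
\val(\{z\mid\phi(z)\})=\big(\{z\mid\phi(z)\}^-,\ \{b\in W\mid\ \Vdash\phi(b)\}\big).
\]
For sentences, $\Vdash\phi$ means that $\vdash\phi^-$ \emph{and} that the
clause for $\phi$ below holds:
\[
\begin{array}{l@{\qquad}l}
\bot & \text{never}\\
s\in t & \val(s)\in\val(t)^+\\
s=t & \val(s)=\val(t)\\
\psi\land\chi & \Vdash\psi\text{ and }\Vdash\chi\\
\psi\lor\chi & \Vdash\psi\text{ or }\Vdash\chi\\
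\psi\to\chi & \text{if }\Vdash\psi\text{ then }\Vdash\chi\\
\forall x.\ \psi(x) & \Vdash\psi(a)\text{ for all }a\in W\\
\exists x.\ \psi(x) & \Vdash\psi(a)\text{ for some }a\in W.
\end{array}
\]
\end{definition}

The value of $\{z\mid\phi(z)\}$ really is a name. Indeed, $\Vdash\phi(b)$
implies $\vdash\phi^-(b^-)$, hence $\vdash b^-\in\{z\mid\phi(z)\}^-$, and
(\ref{names}) applies. Note that $\val(t)$ always has label $t^-$. Consequently
the clause for an atomic sentence already implies that its erasure is provable;
for membership this uses (\ref{names}).

\begin{lemma}\label{subst}
Let $t$ be closed and $a=\val(t)$. If only $x$ is free in $u(x)$ and $\phi(x)$,
then $\val(u(t))=\val(u(a))$, and $\Vdash\phi(t)$ iff $\Vdash\phi(a)$.
\end{lemma}
\begin{proof}
By simultaneous induction on the size of $u$ and $\phi$. The claim is immediate
if $u$ is $x$ or a name. Since $\vdash t^-=a^-$, the terms $u(t)^-$ and
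$u(a)^-$ have the same label, and $\phi(t)^-$ is provable iff $\phi(a)^-$ is.
Everything else in the definition refers to smaller expressions.
\end{proof}

\begin{lemma}\label{slash}
Suppose $\Gamma\vdash\phi$, and let $\sigma$ substitute names for all
variables. If $\Vdash\gamma\sigma$ for every $\gamma\in\Gamma$, then
$\Vdash\phi\sigma$.
\end{lemma}
\begin{proof}
The erasures of the $\gamma\sigma$ are provable, hence so is the erasure of
$\phi\sigma$. It remains to check the clause for $\phi\sigma$. We do so by
induction on the derivation, leaving $\sigma$ implicit.
\begin{itemize}
\item \emph{Logic.} The clauses are the ordinary truth conditions over the
nonempty domain $W$, with equality as identity. So each logical rule is checked
as in Tarski semantics. Lemma \ref{subst} supplies the step needed for
$\forall$-elimination, $\exists$-introduction and substitution of equals.

\item \emph{Comprehension.} By the definition of $\val$, we have
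$\Vdash s\in\{z\mid\phi(z)\}$ iff $\Vdash\phi(\val(s))$. By Lemma \ref{subst}
this is equivalent to $\Vdash\phi(s)$.

\item \emph{Extensionality.} By the premise, $\Vdash c\in s$ iff
$\Vdash c\in t$ for every name $c$. That is, $\val(s)^+=\val(t)^+$. The labels
agree too, as $\vdash s^-=t^-$. So $\val(s)=\val(t)$.

\item \emph{$\in$-Induction.} We show $\Vdash\phi(a)$ by $\prec$-induction on
$a^-$. If $\Vdash b\in a$, then $b^-\prec a^-$, so $\Vdash\phi(b)$. The
erasures of all the sentences $b\in a\to\phi(b)$, and of
$\forall y\in a.\ \phi(y)$, are provable because
$\vdash\forall x.\ \phi^-(x)$. Hence $\Vdash\forall y\in a.\ \phi(y)$, and the
premise gives $\Vdash\phi(a)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{props}]
If $\vdash\phi\lor\psi$, Lemma \ref{slash} gives $\Vdash\phi$ or $\Vdash\psi$,
so $\vdash\phi$ or $\vdash\psi$. If $\vdash\exists x.\ \phi(x)$, it gives a
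name $a$ with $\Vdash\phi(a)$, so $\vdash\phi(a^-)$. This proves DP and TEP.

For NEP it now suffices to show that a closed term $t$ with $\vdash t\in\N$ is
provably equal to a numeral. We use $\prec$-induction on $t$. IZF proves
\begin{equation}\label{pred}
\forall x\in\N.\ x=0\lor\exists y\in\N.\ (y\in x\land x=S(y)).
\end{equation}
By DP and TEP, either $\vdash t=0$, or there is $s\prec t$ with
$\vdash s\in\N$ and $\vdash t=S(s)$. In the second case $\vdash s=\ov n$ for
some $n$, so $\vdash t=\ov{n+1}$.

In each case a proof of the required form exists, so enumerating proofs finds
one.
\end{proof}

\begin{remark}\label{meta}
Lemma \ref{wf} uses truth for all formulas at once, which is available, for
example, in Kelley--Morse set theory. Nothing else above goes beyond ZF. As
with proofs by class models, ZF suffices for each given input proof $\pr P$.

To see this, take the finitely many terms mentioned in $\pr P$ and in a proof
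of (\ref{pred}), with their subterms. Close them and the variables under
substitution, and read this section with only the resulting terms allowed in
formulas and proofs. By the reflection theorem, some $V_\alpha$ satisfies the
existence axioms for the finitely many original terms, for all values of their
variables. It is then a transitive model of the restricted theory, and Lemma
\ref{wf} follows from truth in $V_\alpha$.\footnote{A side remark in
\cite{CM08}, neither proved nor used there, describes the extracted methods as
provably recursive in $\mathrm{ZF}+\mathrm{Con}(\mathrm{ZF})$. We do not
address that bound.}
\end{remark}

\section{Extraction}\label{extraction}

\subsection{IZF extraction}

We recall the types of extracts from \cite{CM08}. The \emph{pure} types are
generated from $\nat$ and $\bool$ by $\times$, $+$ and $\to$. They are
interpreted as before, with
$\SB{\tau+\sigma}=(\{0\}\times\SB\tau)\cup(\{1\}\times\SB\sigma)$. Extracts
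also use three further kinds of basic type:
\begin{itemize}
\item the type $*$, whose only element is $*$;
\item the type $P_\phi$ of IZF proofs of $\phi$;
\item for pure $\tau$, the type $Q_\tau$ of pairs $(t,\pr P)$ in which $\pr P$
proves $t\in\SB\tau$.
\end{itemize}
We take $t$ and $\phi$ closed, since free variables can be replaced by $0$. The
elements of a function type are programs that terminate on its domain.

A witness of pure type $\tau$ is returned as an element of $T(\tau)$. The
operation $T$ fixes $\nat$ and $\bool$, commutes with $\times$ and $+$, and
satisfies $T(\tau\to\sigma)=Q_\tau\to T(\sigma)$.

\begin{definition}
We define when an element of $T(\tau)$ \emph{represents} a closed term.
\begin{itemize}
\item The number $n$ represents $\ov n$. The booleans $\false$ and $\true$
represent $0$ and $1$.
\item If $v$ and $w$ represent $s$ and $t$, then $(v,w)$ represents $(s,t)$,
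$\inl(v)$ represents $(0,s)$, and $\inr(w)$ represents $(1,t)$.
\item A program $G:Q_\tau\to T(\sigma)$ represents $f$ if
$\vdash f\in\SB{\tau\to\sigma}$ and each $G(s,\pr P)$ represents a term
provably equal to $f(s)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{eval}
From $\tau$ and $(t,\pr P):Q_\tau$ one can compute $v:T(\tau)$, a term $u$
represented by $v$, and a proof of $t=u$.
\end{lemma}
\begin{proof}
By recursion on $\tau$.
\begin{itemize}
\item $\nat$. Apply NEP to $\exists x\in\N.\ t=x$.
\item $\bool$. Apply DP to $t=0\lor t=1$.
\item $\tau_1\times\tau_2$. Recurse on $\pi_1t$ and $\pi_2t$, and pair the
results.
\item $\tau_1+\tau_2$. Apply DP to
$(\pi_1t=0\land\pi_2t\in\SB{\tau_1})\lor(\pi_1t=1\land\pi_2t\in\SB{\tau_2})$.
Recurse on $\pi_2t$ and tag the result.
\item $\tau_1\to\tau_2$. Let $u$ be $t$. Let $v$ be the program which, given
$(s,\pr Q):Q_{\tau_1}$, forms a proof of $t(s)\in\SB{\tau_2}$ and returns the
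element of $T(\tau_2)$ computed from it.\qedhere
\end{itemize}
\end{proof}

Call a quantifier \emph{typed} if it has the form $\mathsf Qx\in\SB\tau$ with
$\tau$ pure. We mark the typed quantifiers once, in the sentence we start from,
so substitution creates no new ones. The next definition gives the type
$\ov\phi$ of \cite{CM08} together with a correctness condition. Types are read
dependently: a type $P_\psi$ under a quantifier is instantiated with the term
chosen for that quantifier.

\begin{definition}
An object $M$ is an \emph{extract} of a sentence $\phi$, written $M\rhd\phi$,
if $\vdash\phi$ and the condition in the table holds.
\[
\begin{array}{lll}
\phi & \ov\phi & \text{condition}\\ \hline
\psi\land\chi & \ov\psi\times\ov\chi &
  M=(K,L)\text{ with }K\rhd\psi\text{ and }L\rhd\chi\\
\psi\lor\chi & \ov\psi+\ov\chi &
  M=\inl(K),\ K\rhd\psi,\text{ or }M=\inr(K),\ K\rhd\chi\\
\psi\to\chi & P_\psi\to\ov\chi &
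  M(\pr Q)\rhd\chi\text{ for all }\pr Q:P_\psi\\
\forall x\in\SB\tau.\ \psi(x) & Q_\tau\to\ov\psi &
  M(t,\pr Q)\rhd\psi(t)\text{ for all }(t,\pr Q):Q_\tau\\
\exists x\in\SB\tau.\ \psi(x) & T(\tau)\times\ov\psi &
  M=(v,K),\ v\text{ represents some }u,\ K\rhd\psi(u)\\
\text{otherwise} & * & M=*
\end{array}
\]
In particular, an extract of $\phi$ has type $\ov\phi$.
\end{definition}

\begin{thm}\label{izfextract}
There is an algorithm $E$ such that $E(\pr P)\rhd\phi$ whenever $\pr P$ is an
IZF proof of a sentence $\phi$.
\end{thm}
\begin{proof}
We recurse on the number of connectives and quantifiers of $\phi$ outside
terms. Substitution does not change this number.
\begin{itemize}
\item $\psi\land\chi$. Derive both conjuncts and pair their extracts.
\item $\psi\lor\chi$. Get a proof of one disjunct by DP, and tag its extract.
\item $\psi\to\chi$ or $\forall x\in\SB\tau.\ \psi(x)$. Return the program that
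combines $\pr P$ with its input, obtaining a proof of $\chi$ or $\psi(t)$
respectively, and calls $E$ on that proof.
\item $\exists x\in\SB\tau.\ \psi(x)$. TEP gives $t$ and proofs of
$t\in\SB\tau$ and $\psi(t)$. Lemma \ref{eval} gives $v$ representing some $u$,
and a proof of $t=u$. Form a proof $\pr R$ of $\psi(u)$ and return
$(v,E(\pr R))$.
\item Otherwise return $*$.
\end{itemize}
In each case the inductive hypothesis gives termination and the condition in
the table.
\end{proof}

\subsection{HOL extraction}

A HOL formula is \emph{extractable} if it is built from $\bot$ and equations by
$\land$, $\lor$, $\to$ and quantifiers over pure HOL types. Its set-theoretic
reading $\phi'$ is defined as in \cite{CM08}:
\[
\bot'=\bot^\circ,\quad (s=t)'=(s=t)^\circ,\quad
(\phi\oplus\psi)'=\phi'\oplus\psi',\quad
(\mathsf Qx{:}\tau.\,\phi)'=\mathsf Qx\in\SB\tau.\,\phi' .
\]

\begin{thm}[Extraction]\label{main}
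From a CHOL proof of a closed extractable formula $\phi$ one can compute an
extract of $\phi'$, and hence an element of the type $\ov{\phi'}$.
\end{thm}
\begin{proof}
Theorem \ref{sound} gives an IZF proof of $\phi^\circ$. Lemma \ref{truth}
gives, by recursion on $\phi$, a proof of $\phi^\circ\iffl\phi'$. Apply Theorem
\ref{izfextract} to the resulting proof of $\phi'$.
\end{proof}

For example, let $M$ be extracted from a proof of
$\forall x{:}\nat.\ \exists y{:}\nat.\ \psi$. Given $\ov n$ and a proof of
$\ov n\in\N$, it returns a number $m$ together with an extract of
$\psi'(\ov n,\ov m)$. In particular, IZF proves $\psi'(\ov n,\ov m)$.

\subsection{Implementation issues}

As in \cite{CM08}, the algorithm calls DP, NEP and TEP as subroutines, and it
is correct for every implementation of them. Proof search is enough for the
theorem, which makes no claim about running time. In practice one would
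substitute a better implementation, such as the evaluator of \cite{Moc08}. We
have not reproved the normalization theorem for that evaluator.

Section \ref{izf} does not apply to Collection, which is not a comprehension
axiom and for which TEP fails \cite{FS85}. For a type $\tau$ without arrows,
however, the instance of TEP used by $E$ follows componentwise from DP and NEP.
So when all typed existential quantifiers have such types, the subroutines of
\cite{Rat08} let $E$ handle proofs with Collection, as they do in \cite{CM08}.

\section{Conclusion}

We have proved the extraction theorem for constructive HOL without assuming any
metamathematical property of IZF beyond the truth of its axioms. The
well-foundedness of provable membership was used three times: to make the names
a set, to validate $\in$-induction, and to reduce terms to numerals.

The proof of DP and TEP never looked at the list of comprehension terms. One
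may therefore add any recursive family of terms $\{z\mid\phi\}$, closed under
substitution, that denote sets for all values of their parameters. Theorems
\ref{props} and \ref{izfextract} hold for the larger theory with the same
proofs.

\end{document}
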